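# Circular sorting takes n − O(1) transpositions for almost all n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(n)$ be the number of transpositions needed, in the worst case, to sort $n$ labelled points on a circle. The best general bounds are $n-O(\log n)\le t(n)\le n-2$. We prove that for every $\varepsilon>0$ there is a constant $C$ such that $t(n)\ge n-C$ outside a set of upper density $\varepsilon$.

## 1. Introduction

Write $\operatorname{cyc}$ for the number of cycles of a permutation. Then
$$D(n):=n-t(n)=\min_{\pi\in \mathrm{Sym}(\mathbb Z_n)}\ \max_{h\in\mathbb Z_n}\ \operatorname{cyc}\big(z\mapsto\pi(z)+h\big).$$

Adin, Alon and Roichman [1] introduced the problem and proved
$$2\le D(n)\le\lceil e(\ln n+1)\rceil .$$
They also showed that $D(p^a)\le a+1$ for odd primes $p$.

Bastide, Bishnoi, Groenland, Gijswijt and Joshi [2] proved $D(pq)\le5$ and $D(3p)=3$ for odd primes $p,q$, and asked whether $D(n)$ ever exceeds $3$. They also showed that every polynomial permutation has a shift with at least $2^{\omega(n)}$ cycles, where $\omega(n)$ counts the distinct prime factors of $n$.

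These constructions bound $D(n)$ by a constant only when $n$ has boundedly many prime factors, and such integers have density zero. The logarithmic bound is still the best general one (see [7]). To my knowledge, no bound $o(\log n)$ was known on any set of positive density.

**Theorem 1.**

(a) For every $\varepsilon>0$ there is $C$ such that $\{n: t(n)<n-C\}$ has upper density at most $\varepsilon$. In particular, if $\psi(n)\to\infty$ arbitrarily slowly, then $t(n)\ge n-\psi(n)$ for almost all $n$.

(b) There are an absolute constant $C$ and a squarefree integer $d$ such that $t(n)\ge n-C$ whenever $n=dN$ with $\gcd(d,N)=1$. This covers a full arithmetic progression and all sufficiently large primorials.

The constants are enormous. I do not prove that $D(n)$ is bounded for all $n$; prime powers, for example, are not covered. The conjecture of [1] that $D(n)\ge3$ for composite $n$ also remains open.

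**Outline.** As in [2], we start from a permutation that is affine on the cosets of a subgroup. Its shifts have many cycles, whose positions depend on the shift. We cut almost all of these cycles at a sparse set of *marks*. We then retrace each piece backwards, as in Bennett's uncomputation [3], which lets us join the pieces without knowing how they were connected.

The retracing is done by a circuit built inside the permutation itself, from words in affine maps in which the shift cancels. For some shifts a bounded part of this circuit malfunctions. The rest of the circuit then cancels that part against a reversed copy. The local lemma bounds the cycles that escape these cancellations.

## 2. Parameters and conventions

**Theorem 2.** Let $L,K,P_1,Q,P_2,q$ be pairwise coprime integers, each sufficiently large in terms of those before it, and all prime except possibly $Q$. Let $d$ be their product. Then $D(dN)$ is bounded over all $N$ coprime to $210d$.

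*Proof of Theorem 1.* For (b), take $Q$ to be $210$ times a prime.

For (a), choose $y$ so that the $\{2,3,5,7\}$-part of $n$ is at most $y$ outside a set of density $\varepsilon/7$. Since $\sum1/p$ diverges, there are intervals, starting arbitrarily far out, with the following property: outside a set of density $\varepsilon/7$, some prime in the interval divides $n$ exactly once. Choose six such intervals, each starting far enough beyond the previous one. They supply the six parameters, with $Q$ equal to the fourth prime times the $\{2,3,5,7\}$-part of $n$. Only finitely many tuples arise, so Theorem 2 gives one constant. ∎

We now prove Theorem 2. We may assume that $N$ is large. Implied constants may depend on the six parameters, but never on $N$ or on the shift. Put
$$\eta=10^{-4},\quad k=10^6,\quad M=LKQ,\quad \gamma=\frac{\eta}{100kLMP_1P_2},$$
$$H=\mathbb Z_{P_1}\times\mathbb Z_{P_2},\quad G=H\times\mathbb Z_q\times\mathbb Z_N,\quad B=\mathbb Z_{P_2}\times\mathbb Z_q\times\mathbb Z_N .$$
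Thus $\mathbb Z_n=\mathbb Z_M\times G$. We write a shift as $h=(r,t)$ and call $r$ its *state*. Fix an integer $g$ that is a primitive root modulo $p^2$ for every prime $p$ dividing $|G|$. These primes are at least $11$, so $g^j-1$ is a unit of $G$ for $0<|j|\le8$.

A *circuit* is a finite directed graph with all in-degrees and out-degrees at most one. Its cycles are called *loops*. Its paths define a bijection from its *inputs* to its *outputs*, and we say that it *acts as* this bijection. Individual inputs and outputs are called *lanes*. A *bundle* is a set of lanes indexed by $B$, so $G$ consists of $P_1$ bundles.

If two circuits act as $\rho$ and $\rho^{-1}$, we can connect them in series and close the result by a cyclic permutation. This adds exactly one loop.

For each $z\in\mathbb Z_n$ take two nodes $z^-,z^+$. We shall build a circuit $\Pi$ with inputs $z^-$ and outputs $z^+$. It acts as a permutation $\pi$. Adding the arcs $z^+\to(z+h)^-$ gives a circuit $\Pi_h$ with at least $\operatorname{cyc}(z\mapsto\pi(z)+h)$ loops. So it suffices to make every $\Pi_h$ have $O(1)$ loops.

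We use three standard results.

- Every even permutation is a product of two full cycles [4]. Hence every permutation is a product of two permutations with at most two cycles each.
- For all large even $m$ there is a $(k-4)$-regular simple graph on $m$ vertices in which every set $S$ with $|S|\le m/2$ has at least $20|S|$ boundary edges [5].
- (Local lemma for bijections [6, 8].) Regard a uniformly random bijection $\lambda:X\to Y$ as a matching. Suppose each member $F$ of a family of partial matchings has a number $x_F\in[0,1)$ with $\Pr(F\subseteq\lambda)\le x_F\prod(1-x_{F'})$, where $F'$ runs over the other members sharing a vertex with $F$. Then some $\lambda$ contains no member of the family.

## 3. Two probabilistic lemmas

Let $X,Y$ be disjoint sets of size $s$. An *instance* is a directed multigraph on $X\sqcup Y$, whose arcs we call *links*. Given a bijection $\lambda:X\to Y$, a *tour* is a closed walk that alternately follows a link and an edge of $\lambda$, the latter in either direction. We use two types of instance.

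- **Type A.** There are at most $\eta s$ links, either all from $X$ to $Y$ or all from $Y$ to $X$.
- **Type B.** All in-degrees and out-degrees are at most $2$. At most $C$ links are *self-links*, from a vertex to itself. One of the sets $X,Y$ contains both ends of all but $\eta s$ links.

**Lemma 3.** Suppose we have at most $Cs$ instances of these types, and each vertex meets at most $Cs$ links in total. Then there is a bijection $\lambda$ such that, for each instance, some set of $O_C(1)$ edges of $\lambda$ meets every tour.

*Proof.* Take a cyclic sequence of $j$ links of one instance. In type B, allow the first link to be replaced by a path of two links. Join the end of each term to the start of the next. If this gives a matching of size $j$ between $X$ and $Y$, call that matching a *pattern*.

Every tour without self-links contains a pattern. To see this, follow the tour until a $\lambda$-edge first repeats, giving distinct edges $e_1,\dots,e_j$ and a link back to $e_1$. If this link reaches the end by which we left $e_1$, then $j\ge2$ and $e_2,\dots,e_j$ is a pattern. Otherwise $e_1,\dots,e_j$ is a pattern.

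A type A instance has at most $(\eta s)^j$ patterns of size $j$, and at most $\deg(v)(\eta s)^{j-1}$ of them cover a given vertex $v$.

In a type B pattern, consecutive links cannot lie inside the same side. So at least $(j-2)/2$ of its links are among the $\eta s$ exceptional ones. The number of patterns of size $j$ is therefore at most
$$12s\cdot2^{j-1}(2s)^{j-1}\eta^{(j-2)/2}=O\big((4\sqrt\eta\,s)^j\big).$$
Fixing the term that meets $v$ shows that $O(j(4\sqrt\eta\,s)^j/s)$ of them cover $v$.

Give a pattern of size $j$ the weight $(4e/s)^j$. Since $16e\sqrt\eta<1/2$, the patterns of one instance have total weight $O(1)$. The patterns covering $v$, summed over all instances, have total weight $O_C(1)$.

Forbid every union $F$ of vertex-disjoint patterns of one instance with $|F|\ge\ell_0$, and set $x_F=(2e/s)^{|F|}$. The sum of $x_F$ over forbidden $F$ covering $v$ is at most $2^{-\ell_0}O_C(1)e^{O(1)}$. This is at most $1/10$ for a suitable $\ell_0=O_C(1)$. Moreover,
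$$\Pr(F\subseteq\lambda)\le(e/s)^{|F|}\le x_F(9/10)^{2|F|}.$$
So the local lemma gives a $\lambda$ containing no forbidden $F$.

For each instance, take a maximal disjoint family of patterns in $\lambda$. Its edges, together with the edges at self-links, meet every tour. ∎

**Lemma 4.** Suppose we have $O(N)$ pairs $(\beta,\varphi)$ of affine maps of $\mathbb Z_N$, with multipliers $\pm g^a,\pm g^b$, where $ab>0$ and $a,b=O(1)$. There is a set $I\subset\mathbb Z_N$ of size $\lfloor\gamma N\rfloor$ such that, for each pair, only $O(1)$ choices of $y$ and $i\ge0$ satisfy
$$\varphi\beta^i(y)=y,\qquad \beta y,\dots,\beta^iy\ \text{ are distinct and outside }I .$$

*Proof.* If $p^v$ divides both $N$ and $g^{2j}-1$, then $p^{v-1}(p-1)$ divides $2j$. With $\tau$ the divisor function, this gives
$$\gcd(g^{2j}-1,N)\le 2j(2j+1)^{\tau(2j)}=e^{o(j)}$$
uniformly in $N$. So $\varphi\beta^i$ has at most $e^{o(i)}$ fixed points.

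Choose each element of $\mathbb Z_N$ independently with probability $\gamma/4$. For each remaining solution with $i\ge i_0$, add $\beta y$ to the set. The expected number of additions is
$$O(N)\sum_{i\ge i_0}e^{o(i)}(1-\gamma/4)^i\le\gamma N/4$$
for a suitable $i_0=O(1)$. So some outcome has size at most $\gamma N/2$, and we enlarge it to the required size. Each pair has only $O(1)$ solutions with $i<i_0$. ∎

The set $I$ is chosen in §7. Its list of pairs will include $(\beta,\beta)$ for every affine $\beta$ with multiplier $g^j$, $0<|j|\le8q$. Consequently:

> **(H)** Every such $\beta$ has only $O(1)$ cycles containing at most one point of $I$. The same holds with $I$ replaced by any unit multiple of $I$.

## 4. The components

### 4.1 Fibres

We call the elements of $\mathbb Z_M=\mathbb Z_L\times\mathbb Z_K\times\mathbb Z_Q$ *fibres*. The *class* of a fibre is its $\mathbb Z_K$-coordinate.

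Choose greedily a seven-element Sidon set $\Sigma\subset\mathbb Z_K$, with one element within $K/100$ of each $jK/7$. (Sidon means that a sum of two elements determines them up to order.) For each class $c$ choose $\sigma(c)\in\Sigma$ with
$$c-\sigma(c)\in(0,K/2)\pmod K,\qquad 2c\notin\sigma(c)+\Sigma. \tag{1}$$
This is possible because at least three elements satisfy the first condition and at most two fail the second. Also fix a class $\kappa\notin\Sigma+\Sigma-\Sigma$ with $2\kappa\notin\Sigma+\Sigma$.

A *row* is a sequence of $2L$ fibres of one class in $\Sigma$, the $i$th having $\mathbb Z_L$-coordinate $i$. The rows we use are specified in §6, and their number depends only on $L,K,P_1$. Their fibres are *special*, and all other fibres are *ordinary*.

Give the special fibres the $\mathbb Z_Q$-coordinates $9,9^2,9^3,\dots$. Since $Q$ is large, they satisfy no nontrivial integer relation whose coefficients have total absolute value at most $8$.

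A state $r$ is *singular* if $r=s+s'$ for special fibres $s,s'$, possibly equal. We then say that $s$ and $s'$ *collide*. Other states are *regular*. A *reflector* of $r$ is an ordinary fibre $r-s$ with $s$ special. A *service fibre* is a reflector of a singular state. The absence of short relations gives three facts.

- **(S1)** A singular state has only one colliding pair. Each service fibre is a reflector of only one singular state.
- **(S2)** At most three reflectors of a regular state are service fibres.
- **(S3)** Two different states share at most one reflector.

For (S2), if $r-s$ is a service fibre then $r=s+s_1+s_2-s_3$ without cancellation, and such an expression is unique.

For each ordinary fibre $x$, the circuit $\Pi$ contains the arcs
$$(x,y)^-\to(-x,\ a_xy+b_x)^+\qquad(y\in G).$$
The constants $b_x\in H$ are chosen in §6. The *letter* $a_x$ is $g$ unless $x$ has class $\kappa$. In class $\kappa$ the letter depends only on the $\mathbb Z_L$-coordinate: it is $g^{-3}$ once, $g^{-4}$ once, $g^2$ nine times, and $g$ otherwise. These $L$ letters have product $g^L$. All service fibres have letter $g$.

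In state $r$, the ordinary fibres that are not reflectors form *plain orbits* $\{x,r-x\}$. The return map to the nodes $(x,y)^-$ is
$$\beta_x(y)=A(y-u)+u,\qquad u=\xi t+c_0 . \tag{2}$$
Here $c_0\in H$, $A$ and $\xi$ depend only on $x$ and $r$. If $x\ne r-x$, then $A=a_xa_{r-x}$ and $\xi=(a_{r-x}+1)/(1-A)$. Otherwise $A=a_x$ and $\xi=1/(1-A)$. In all cases $A=g^j$ with $0<|j|\le8$, and $\xi$ is a unit.

### 4.2 Slots and rows

For a special fibre $s$, the *slot* $s$ is the part of $\Pi_h$ with inputs $(-s,y)^+$ and outputs $(s,y)^-$. We precede its input by multiplication by $g^{-1}$.

If $s$ does not collide and $x=r-s$, the slot acts as
$$y\mapsto a_xg^{-1}y+(a_x+1)t+b_x .$$
If $s$ and $s'$ collide, the input of each goes to the output of the other by $y\mapsto g^{-1}y+t$.

To *chain* a row $s_1,\dots,s_{2L}$, connect its slots in order and negate after slots $L$ and $2L$. Suppose no slot of the row collides. The two halves meet the same sequence of letters, with product $g^L$. Each half is therefore a translation, and the multiples of $t$ cancel. The chained row acts as
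$$y\mapsto y+\delta(r),\qquad \delta(r)=\sum_i u_ib_{r-s_i}\in H. \tag{3}$$
The $u_i$ are units depending only on $r$ and the row. If the reflectors have letter $g$, then $u_i=1$ for $i\le L$ and $u_i=-1$ for $i>L$.

Now also multiply by a unit $\mu$ before the last slot and by $\mu^{-1}$ after it. With $x=r-s_{2L}$, the row then acts as
$$y\mapsto y+\delta(r)+(1-\mu^{-1})\big((a_x+1)t+b_x\big). \tag{4}$$

**Lemma 5 (crossbar).** Write $H=\mathbb Z_P\times\mathbb Z_{P'}$, in either order. Let $\Delta\subset\mathbb Z_P$ satisfy $P>2J(2|\Delta|+1)^3$, and let $\pi_\delta$ ($\delta\in\Delta$) be permutations of $J$ *ports*. There is a fixed wiring around a translation of $G$ by $(\delta,\delta')\in\Delta\times\mathbb Z_{P'}$ with the following properties. Each port has input and output lanes indexed by $\mathbb Z_{P'}\times\mathbb Z_{qN}$. Input port $a$ goes identically to output port $\pi_\delta(a)$. There are $O(1)$ loops.

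*Proof.* Choose greedily $2J$ elements $z_a,w_a\in\mathbb Z_P$ so that no difference of two of them is a sum of at most three elements of $\pm\Delta$. Write elements of $G$ as $(z,v,y)\in\mathbb Z_P\times\mathbb Z_{P'}\times\mathbb Z_{qN}$. Connect the translation as follows.

- Lane $(v,y)$ of input port $a$ enters the translation at $(z_a,v,y)$.
- For $\epsilon\in\Delta$, the translation's output $(z_a+\epsilon,v,y)$ re-enters at $(w_{\pi_\epsilon(a)}-\epsilon,-v,y)$.
- Its output $(w_b,v,y)$ goes to lane $(-v,y)$ of output port $b$.
- Its remaining outputs re-enter at its remaining inputs by $(z,v,y)\mapsto(\psi(z),v,y+1)$, for any bijection $\psi$.

Following a lane through its two passes gives the stated action.

Every loop uses a connection of the last kind, because $w_b-\epsilon+\delta\ne z_a+\epsilon'$. So around each cycle of the $H$-coordinate, $y$ increases by an integer between $1$ and $|H|$. This gives $O(1)$ loops. ∎

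**Corollary 6 (processor).** Suppose that, on some set of states, the $\mathbb Z_{P_2}$-components of $\delta(r)$ in (3) are distinct. Let $f_r$ be arbitrary permutations of a set of at most $|G|/P_2$ lanes. Then a fixed wiring around the chained row acts as $f_r$ in state $r$ and has $O(1)$ loops.

*Proof.* Pad the set to size $|G|/P_2$ with fixed lanes, and close these into one loop. Write each $f_r$ as a product of two permutations with at most two cycles each. Apply Lemma 5 with $P=P_2$, one external port, and one further port for each factor. Wire each factor from the output of its port to the input of that port. In state $r$, route the external port through the two factors of $f_r$, and close every other factor on itself. ∎

### 4.3 Marks and clients

To place a *mark* on an arc is to cut it into an arriving end and a resuming end. For each ordinary fibre $x$, we mark the arcs leaving $(x,y)^-$ for
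$$y\in I_x=H\times\mathbb Z_q\times\nu_xI .$$
The units $\nu_x$ are chosen as follows. Outside class $\kappa$, put $\nu_x=1$. In a singular state, a two-element plain orbit has $A\in\{g^{\pm2},g^{\pm3}\}$, because $2\kappa\notin\Sigma+\Sigma$. For a fibre of such an orbit outside class $\kappa$, the unit $\xi$ in (2) takes one of four values $\xi^*$. For a fibre $x$ in class $\kappa$, it equals $(g+1)/(1-ga_x)$ in every singular state. For these $x$ put $\nu_x=\xi/\xi^*$, using the four values $\xi^*$ as evenly as possible for each letter. This gives:

> **(T)** In a singular state, each of the sixteen choices of $(A,\xi^*)$ occurs as $(A,\xi/\nu_x)$ on at least $\lfloor Q/4\rfloor$ fibres of class $\kappa$. These fibres lie in different plain orbits.

Put $s_0=|I_x|/\eta$. We also give $x$ some *virtual* marks. They lie on two new loops, which carry $s_0-|I_x|$ and $s_0$ marks respectively.

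Choose disjoint sets of *labels* $\Lambda_x\subset G$ of size $2s_0$, each meeting the $P_1$ bundles equally. There are at most $|G|/(50P_2)$ labels in all. In §7 we choose a bijection $\lambda_x$ from the marks of $x$ to $\Lambda_x$.

Split the ordinary fibres of each class into $100L$ *clients*, each with at most $Q/50$ fibres. A client has input and output lanes indexed by $G$. Arrival at a mark $z$ of its fibre $x$ leads to output $\lambda_x(z)$, and input $\lambda_x(z)$ resumes at $z$. All other lanes pass through unchanged.

To *return* a label is to connect that output to the same input. This undoes the cut.

Formulas (2)–(4) describe the circuit with the cuts undone. In §§5–6 we treat the marks on reflectors as absent. Section 7 restores them.

## 5. Closing the plain orbits

In each singular state, at most two clients will be declared *live*, together with their fibres. No client is live in a regular state. Section 6 will ensure:

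> **(L)** No live fibre is a reflector. No two live fibres, equal or not, sum to $r$.

Thus each live fibre $x$ lies in a two-element plain orbit with a non-live partner. We shall return the partner's labels, and we regard those detours as part of the live client. A live client then acts on $\Lambda_x$ as the map taking each mark of $x$ to the next one.

A *case* is either the set of regular states, or the set of singular states with a given set of live clients.

**Proposition 7.** Fix a case. Suppose that in each of its states we have four rows without collisions, the first two satisfying the hypothesis of Corollary 6. There are fixed bijections $W,W'$ that join these rows and the non-live clients into a circuit $\Gamma$ with the following properties.

1. Every label of a reflector is returned along a path using only $W$ and the first row.
2. Apart from these paths, $\Gamma$ has $O(1)$ loops and acts as the inverse of the live clients.
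3. $W$ does not depend on the $\lambda_x$. It acts on $100LK+8L+2$ copies of $G$, and $W'$ acts on two copies.

*Proof.* Turn the first two rows into processors, called the *selector* and the *program*. The selector returns the labels of reflectors. It connects all other labels of non-live clients to the program, in both directions.

Use (4) on the other two rows. Write $G'=H\times\mathbb Z_N$ and $t=(t_q,t')\in\mathbb Z_q\times G'$.

For the third row, let $\mu$ be $2$ on $\mathbb Z_q$ and $1$ on $G'$. This row preserves the $\mathbb Z_N$-coordinate. Up to a relabelling that depends only on the state, each value of that coordinate gives $|H|$ copies of translation by $t_q$ on $\mathbb Z_q$. Connect $2M|I|$ values to the program. Close the other values in cyclic order, which gives at most $|H|q$ loops.

For the fourth row, let $\mu$ be $1$ on $\mathbb Z_q$ and $2$ on $G'$. This row consists of $q$ copies of one translation of $G'$. The translation is by a unit multiple of $t'$ plus a constant, with both determined by the state. Connect $18M$ copies to the program.

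Two unused copies can be closed into one loop by the connections $y\mapsto-y$ and $y\mapsto1-y$. Three can be closed into one loop by $y\mapsto y$, $y\mapsto-y/2$ and $y\mapsto1-2y$. We close all unused copies in this way.

The external lanes of $\Gamma$ consist of one copy of $G$ for each live client. Connect their labels to the program and pass their other lanes through unchanged. Since $q$ is large, the program has at most $|G|/P_2$ lanes. So it can make any connections that depend only on the state. We use it for two tasks.

*Inverting live clients.* There are at most $Q/25$ live fibres. By (T), for each live $x$ we can choose a fibre $\bar x$ of class $\kappa$ such that, in the notation of (2),
$$\bar A=A^{-1},\qquad \bar\xi/\nu_{\bar x}=\xi/\nu_x .$$
We can take these fibres in distinct plain orbits containing no live fibre. The map
$$\theta(y)=(\bar\xi/\xi)(y-c_0)+\bar c_0$$
is independent of $t$. It sends $I_x$ to $I_{\bar x}$ and satisfies $\theta\beta_x^{-1}\theta^{-1}=\beta_{\bar x}$.

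Return all labels of the orbit of $\bar x$ except those of $I_{\bar x}$. Through $\theta$, the marks $I_{\bar x}$ now provide the inverse of the next-mark map on $I_x$. By (H), only $O(1)$ loops are left. The program inverts the virtual cycles directly.

*Closing every other plain orbit.* Choose a fibre $x$ of the orbit, and return all labels except those of $I_x$. Write $u=(u_q,u')$ in (2).

Using the third row, subtract $u_q=\xi t_q$ from the $\mathbb Z_q$-coordinate on arrival at a mark, and add it back before resuming. In the new coordinate, $\beta_x$ acts on $\mathbb Z_q$ as multiplication by $A$, which has at most nine cycles. Pick one representative of each cycle. Resume immediately at every mark that does not lie over a representative.

Consider a representative whose cycle has length $\ell$. Over it, the circuit acts as the first-return map of
$$y\mapsto A^\ell(y-u')+u'\qquad(y\in G')$$
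to $H\times\nu_xI$. By (H), it has $O(1)$ loops. Two copies from the fourth row, with suitable multiplications, give $y\mapsto A^{-\ell}(y-u')+u'$. Feeding back their lanes outside $H\times\nu_xI$ gives the inverse first-return map, again with $O(1)$ loops. Connect the two maps in series and close them cyclically.

Finally, let $W'$ be the program's wiring from Corollary 6, padded with identity lanes to size $2|G|$. Let $W$ consist of all the other fixed connections. Close all idle identity lanes cyclically. ∎

## 6. A network that tolerates collisions

### 6.1 Switches

A *switch* is a chained row with the wiring of Lemma 5, where $P=P_1$, the ports are $0,1,\dots,k$, and $\Delta=\{-3,\dots,k!+3\}$. Each port is a bundle. Let $\pi_\delta$ be the identity for $|\delta|\le3$. Let $\pi_4,\dots,\pi_{k!+3}$ list all permutations fixing port $0$.

Each switch also has a set $X$ of exactly $|B|$ *internal marks*, of two kinds.

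- At the output of every slot, mark the lanes whose $\mathbb Z_N$-coordinate is in $I$. There are at most $2LP_1\gamma|B|\le|B|/k$ of these *slot marks*.
- The remaining marks are *guards*. They lie on the output ports $1,\dots,k$, with at most $\lceil|B|/k\rceil$ on each. They include all lanes whose $\mathbb Z_N$-coordinate is in $I$.

In §7 we choose a bijection $\lambda:X\to B$. Arrival at $z\in X$ leads to lane $\lambda(z)$ of input port $0$. Lane $\lambda(z)$ of output port $0$ resumes at $z$. All switches have identical wiring.

A switch is *down* if one of its slots collides, and *up* otherwise. At most two switches are down. Until §7 we treat the internal marks of up switches as absent.

### 6.2 Devices

Besides the rows of the switches, take $10L$ *free rows*. Precede each of their slots by one more factor $g^{-1}$. We cancel this factor in the wiring whenever we use (3) or (4).

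Consider the following bijections, together with their inverses. We call them *tables*.

- The bijections $W,W'$ of Proposition 7, for each case.
- The wiring that chains a free row and closes it while adding $1$ in $\mathbb Z_{qN}$. By (3), this leaves $O(1)$ loops.
- For each of the four kinds of slot (free or not, colliding or not), the wiring that turns a free row into the inverse of that slot, assuming all reflectors involved have $a_x=g$ and $b_x=0$. This wiring exists because (4) with $\mu=2$ is then translation by the unit $(g+1)/2$ times $t$.
- The wiring of a switch, including its internal marks. This is a bijection from its slot outputs and input ports $1,\dots,k$ to its slot inputs and output ports $1,\dots,k$.
- The map $(z,y)\mapsto(z,y+1)$ on $G=\mathbb Z_{P_1}\times B$.

Each table acts on at least $P_1$ bundles. The number of tables, and their numbers of bundles, depend only on $L,K,P_1$.

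Write each table as a product of two permutations with at most two cycles each. Write each of those as a product of two permutations, called *boxes*, to be chosen in §7. Inverse tables use the inverse boxes. Take $20L$ copies of each table. An unused copy can be closed with at most four loops.

A *device* is a client, a free slot or a box.

### 6.3 Routing

Let $T$ be $4k$ plus the total number of input and output bundles of all devices. A *grid* consists of $T$ paths with vertices $(i,1),\dots,(i,T)$, for $1\le i\le T$, together with the edges $(i,j)(j,i)$ for $i\ne j$. Its *terminals* are the vertices $(i,i)$. It has maximum degree $3$, and any pairing of terminals is realised by edge-disjoint paths.

Place switches at the vertices of a sufficiently large expander from §2. Add the edges of three vertex-disjoint grids. Replace each edge by two identity connections between ports, one in each direction.

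Each switch still has a spare input port and a spare output port. Attach each bundle of each device to a spare port, using a different switch for every bundle. Join the remaining spare outputs to the remaining spare inputs arbitrarily. This completes the layout of $\Pi$.

**Lemma 8.** Remove at most two switches. Any bijection from the bundles entering the remaining network to the bundles leaving it can be realised, without loops, by choosing a permutation of the ports $1,\dots,k$ at each remaining switch.

*Proof.* There are at most $T$ endpoints, and at most $12$ at any switch. At least one grid is intact. Choose as many of its terminals as there are endpoints.

In the remaining expander, every cut has at least $18$ edges for each vertex on its smaller side. By Menger's theorem, edge-disjoint paths join the endpoints to the chosen terminals. Pair the terminals inside the grid, and orient the resulting routes.

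Extend the port assignments to permutations. The unused connections form closed cycles. While such a cycle exists, connectivity gives a switch lying on both a cycle and a route, and we splice that cycle into the route. All connections are identities, so the action does not change. ∎

Give class $\sigma(c)$ to the rows of switches attached to clients of class $c$. Give all other rows any class in $\Sigma$. Declare a client *live* when it is attached to a down switch.

We check (L). If a client of class $c$ is live, then $r$ has class in $\sigma(c)+\Sigma$, so by (1) its class is not $2c$. If two clients of classes $c,c'$ are live, then $r$ has class $\sigma(c)+\sigma(c')$, which by (1) is not $c+c'$. Finally, by (S1), each service fibre has to avoid at most two clients. We arrange this when forming the clients.

### 6.4 The connections in each state

In regular states, use four fixed free rows to form the circuit $\Gamma$ of Proposition 7. Close all unused rows and tables. Number the ports so that this routing is the identity permutation at every switch.

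In a singular state, let $E$ be the circuit consisting of:

- the down switches and the devices attached to them;
- any colliding free slots;
- the remaining slots or boxes of any free row or copy of a table already involved.

We include in $E$ only the direct connections among these components. It has at most $8L$ slots.

Outside $E$, form $\Gamma$ from four free rows. Also form a reversed copy $\bar E$ of $E$, by inverting every component and reversing every connection. Each slot is inverted by a free row and a table. Switch wirings and boxes are inverted by the inverse tables. Live clients are inverted by $\Gamma$. There are enough rows and tables for all this.

The circuit $E$ followed by $\bar E$ acts as the identity on a set of bundles. Connect these bundles in series, and close them through one bundle of the last table in the list. Close its other bundles on themselves, and close all unused rows and tables. Lemma 8 realises these connections.

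Apart from $O(1)$ loops inside its components, the loops of $\bar E$ are reverses of loops of $E$. So the total number of loops is at most
$$2\cdot\operatorname{loops}(E)+O(1). \tag{5}$$
This also holds in regular states, with $E$ empty.

### 6.5 Choosing the constants

We now choose the $b_x\in\mathbb Z_{P_1}\times\mathbb Z_{P_2}$ so that the switches and processors behave as required.

*First component.* Suppose that an up switch must perform $\pi_\delta$ in a singular state, where $4\le\delta\le k!+3\le L$. Put the value $1$ on the reflectors of its first $\delta$ slots. By (S1), these prescriptions do not conflict. Put $0$ everywhere else.

By (3), every up switch is now set correctly in singular states. In regular states (S2) gives $|\delta|\le3$, so every switch performs the identity.

*Second component.* Number the singular states by distinct elements of $\mathbb Z_{P_2}$. In each singular state, put its number on the first reflector of each of the two processor rows. Put $0$ on all other service fibres.

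Choose the remaining values independently and uniformly. By (S2) and (S3), two given regular states give the same $\mathbb Z_{P_2}$-component in (3), for a given processor row, with probability $1/P_2$. Since $P_2>M^2$, some choice satisfies the hypothesis of Corollary 6 for both rows.

All reflectors of the rows in $E$, and of the rows inverting its slots, have $a_x=g$ and $b_x=0$, as assumed in §6.2.

## 7. Counting loops

It remains to choose $I$, $\lambda$, the boxes and the $\lambda_x$. The routing and the constants $b_x$ do not depend on these choices.

First we restore the marks that were treated as absent. These are the marks on reflectors and the internal marks of up switches. To *detach* such a mark $z$, rejoin its cut and close its label connection on itself.

After all these marks are detached from $\Pi_h$, we have the circuit counted in (5), together with one further loop $C_z$ for each detached mark. For an internal mark, $C_z$ is a lane of port $0$. For a reflector mark, it is the return path from Proposition 7.

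We recover $\Pi_h$ by splicing each $C_z$ in at the position of $z$. Define a partial map by $f(z)=z'$ if that position lies on $C_{z'}$. Postpone one splice from each cycle of $f$. The other splices form a forest, and they merge each tree into one loop. Each postponed splice adds at most one loop. Hence
$$\operatorname{loops}(\Pi_h)\le2\cdot\operatorname{loops}(E)+2\cdot\#\{\text{cycles of }f\}+O(1). \tag{6}$$

Call a box or client *bridging* if one down switch feeds it and it feeds the other. Each switch is attached to at most one device bundle. So at most one device is bridging, and no loop of $E$ enters any other box or client.

Let $E_0$ be $E$ with its boxes removed and its clients replaced by identity maps. We make the remaining choices in four steps.

### Step 1: the set $I$ and the bijection $\lambda$

Let $E_0^\circ$ be $E_0$ with the internal marks removed and the ports $0$ left open. A *strip* is a set of lanes obtained by fixing everything except the $\mathbb Z_N$-coordinate.

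Every connection or slot of $E_0^\circ$ maps bundles to bundles and strips to strips. On strips it is affine, with multiplier $\pm g^{-j}$. We have $j\ge1$ for colliding slots and free slots, and $j=0$ otherwise. The *exponent* of a walk is the sum of these $j$.

**Claim.** Consider a walk from a strip carrying internal marks to the same strip, or to the corresponding strip of the other down switch. Its exponent is positive. The same holds for a walk from an input port $0$ to an output port $0$.

*Proof.* A walk of exponent zero cannot traverse the whole row of a down switch. This settles walks between ports, including walks between guard strips.

Any other walk of exponent zero starts after slot $i$ of one row and runs to the end of that row. It then enters a row and runs through its first $i$ slots. The two rows are different, since otherwise the walk would use a colliding slot.

The two partial rows act as mutually inverse maps, by (3) with all $b_x=0$. Between them the walk passes from an output port to an input port. This changes the $\mathbb Z_{P_1}$-coordinate from some $w_b$ to some $z_a\ne w_b$. So the walk cannot end at the corresponding strip. ∎

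For each singular shift, consider each marked strip that lies on a cycle of strips in $E_0^\circ$. Let $\beta$ be its return map. Let $\varphi$ be either $\beta$, or the map to the corresponding strip of the other switch if that strip lies on the same cycle. By the Claim, Lemma 4 applies to these $O(N)$ pairs, together with the pairs needed for (H). This fixes $I$.

Let $Y=B$ index the lanes of port $0$. For each singular shift we define an instance on $X\sqcup Y$. In each down switch, start at the resuming end of a mark or at an input lane of port $0$. Follow $E_0$ to the next mark or output lane of a port $0$. Unless the path leaves $E_0$ first, record it as a link, forgetting which switches contain its ends.

This instance has type B, for three reasons.

- *Degrees.* All degrees are at most $2$.
- *Self-links.* Those that follow a path of strips have bounded length. By the Claim, they are fixed points of $O(1)$ affine maps of bounded positive exponent, so there are $O(1)$ of them by the gcd bound in Lemma 4. Those on a cycle of strips number $O(1)$ by the choice of $I$.
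- *Links not inside $Y$.* Put $\zeta=\lceil|B|/k\rceil$. At most five output ports of a down switch lead to another component of $E_0$. So each switch gives at most $6\zeta$ links starting in $X$. The lanes from its input port $0$ travel through $E_0^\circ$ as one bundle and pass at most eleven guarded ports. They therefore meet at most $13\zeta$ marks. The total is at most $38\zeta\le\eta|B|$.

Next consider a cycle of $f$ consisting only of internal marks. It lies in a single up switch. For each shift and each up switch, link $z\in X$ to $y\in Y$ if $z$ lies on lane $y$ of port $0$. Only slot marks occur, and each lane passes at most $4L$ of them. This is an instance of type A, and the cycles in question are disjoint tours.

Apply Lemma 3 to all these $O(N)$ instances to choose $\lambda$.

The loops of $E_0$ that meet no mark number $O(1)$ by the choice of $I$. The other loops give tours, and together they use each edge of $\lambda$ at most four times. Hence $E_0$ has $O(1)$ loops. Also, $f$ has $O(1)$ cycles consisting only of internal marks.

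### Step 2: the boxes, except those of the tables $W'$ and their inverses

These tables are now determined. Let $\rho$ be one of the two factors of such a table. We write $\rho=(\rho\alpha^{-1})\alpha$ for a bijection $\alpha$ to be chosen.

Suppose that, for some shift, a copy of one of these two boxes or of its inverse is bridging. The rest of $E$ gives a partial injection from the outputs of that box to its inputs. This injection is already determined, and it is defined on only one of at least $P_1\ge1/\eta$ bundles.

After relabelling by $\rho$ where necessary, we have an instance of type A for $\alpha$. Lemma 3 chooses $\alpha$ so that, for all such shifts, only $O(1)$ loops pass through the box.

The return paths of all reflector labels are now fixed, because they avoid $W'$.

### Step 3: the bijections $\lambda_x$

Order the ordinary fibres and treat them in turn. Until a label is assigned, let it pass unchanged through its client. We maintain two bounds for every shift:

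- if a client is bridging, the current version of $E$ has $O(1)$ loops;
- $f$ has $O(1)$ cycles using only internal marks and marks of fibres already treated.

Both hold initially by Step 1.

Let $x$ be the next fibre. For each shift in which $x$ is a reflector, start at $z\in I_x$ and follow $f$ through internal marks and marks of earlier fibres. If this reaches the return path of a label $y\in\Lambda_x$, draw a link from $z$ to $y$.

These links depend only on earlier choices, and there are at most $|I_x|=\eta s_0$ for each shift. So we can choose a set $Y_1\subset\Lambda_x$ of size $s_0$ whose labels each meet at most $n=O(s_0)$ links in total. Put $Y_2=\Lambda_x\setminus Y_1$.

Let $X_1$ consist of $I_x$ and the first virtual cycle, and let $X_2$ be the second virtual cycle. We choose a bijection $X_1\to Y_1$ and then a bijection $X_2\to Y_2$.

Virtual marks lie on no cycle of $f$. So every new cycle of $f$ gives a tour in the type A instance formed by the links into $Y_1$.

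For either bijection $X_i\to Y_i$, each shift in which the client of $x$ is bridging gives a further instance. Link every mark in $X_i$ to the next mark. Link every output label in $Y_i$ to the next input label in $Y_i$ that it reaches in the current version of $E$.

This instance has type B. Its degrees are at most one. Only one output bundle of the client feeds a down switch, so at most $2s_0/P_1\le\eta s_0$ links lie inside $Y_i$. The self-links in $X_i$ number $O(1)$ by (H). The self-links in $Y_i$ are loops of the current version of $E$, so they also number $O(1)$.

Lemma 3 now chooses the bijection. Any loop that avoids its edges is either an old loop or an unmarked loop of the plain orbit of $x$. Both bounds are therefore preserved, with larger constants. There are at most $2M=O(1)$ such choices.

### Step 4: the remaining boxes

The tables $W'$ are now determined. Choose their boxes as in Step 2. This changes no return path of a reflector label, and it affects no loop counted in Step 3.

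Every loop of $E$ is a loop of $E_0$, passes through a bridging device, or is an unmarked loop of a live plain orbit. Each kind numbers $O(1)$. The map $f$ also has $O(1)$ cycles. By (6), every $\Pi_h$ has $O(1)$ loops. This proves Theorem 2, and hence Theorem 1. ∎

## References

1. R. M. Adin, N. Alon and Y. Roichman, *Circular sorting*, Israel J. Math., to appear; arXiv:2502.14398.
2. P. Bastide, A. Bishnoi, C. Groenland, D. Gijswijt and R. Joshi, *Circular sorting, strong complete mappings and wreath product constructions*, arXiv:2510.18529.
3. C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Develop. 17 (1973), 525–532.
4. E. Bertram, *Even permutations as a product of two conjugate cycles*, J. Combin. Theory Ser. A 12 (1972), 368–380.
5. B. Bollobás, *The isoperimetric number of random regular graphs*, European J. Combin. 9 (1988), 241–244.
6. P. Erdős and J. Spencer, *Lopsided Lovász local lemma and Latin transversals*, Discrete Appl. Math. 30 (1991), 151–154.
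7. M. J. Ferreri, E. Swartz and N. J. Werner, *Circular sorting in the alternating group*, arXiv:2608.06338.
8. L. Lu and L. Székely, *Using Lovász Local Lemma in the space of random injections*, Electron. J. Combin. 14 (2007), R63.
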